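\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\fisi}{$\mathcal F${\rm ISI}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Singularity exchange at infinity]{An elementary proof of the singularity exchange theorem at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Siersma and Tib\u ar proved that, in a deformation of a polynomial with non-singular total space, the singularities at infinity are detected and strictly outnumbered by escaping critical points. We deduce this from the conservation of the Milnor number and the chain rule. The proof also shows that the excess is a multiple of the degree.
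\end{abstract}

\maketitle

\section{Introduction}

Broughton's example $x^2y+x$ \cite{Br} shows that the fibers of a polynomial can change their topology in the absence of critical points. When the compactified fibers have isolated singularities, such a change is measured by the jump $\lambda$ of a Milnor number at a point at infinity. In \cite[Theorem 5.4]{ST1}, Siersma and Tib\u ar related this jump to deformations $f_s$ with non-singular total space. They showed that $\lambda\neq 0$ exactly when critical points of $f_s$ escape to the given point and fiber as $s\to 0$, and that the total Milnor number of these critical points is then strictly larger than $\lambda$. They call this the $\mu\rightleftarrows\lambda$ exchange.

Their proof is topological. It uses L\^e's fibration theorem for a map germ to $\bC^2$ and his theorem on attaching cells, and it compares two homotopy types in order to identify $\lambda$ with an intersection number. The inequality then follows from a tangency property of the discriminant, which is derived from a further result of L\^e. In \cite[Theorem 4.2]{ST2} the same authors obtain a non-strict inequality which allows a singular total space, by a longer argument based on Whitney stratifications and a bouquet theorem. These are the only earlier treatments known to us; we do not reprove the second result.

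We prove the exchange theorem without fibrations, cells or homology (Theorem \ref{t:main}). The idea is to solve the equation of the total space for the deformation parameter. This gives $s=h_t(y)$, where $y$ stands for local coordinates on $\bP^n$ and $t$ is the value of the polynomial. The escaping critical points of $f_s$ become the critical points which split off in the ordinary deformation $h_t$ of an isolated singularity, and there the Milnor number is conserved (Lemma \ref{l:curve}). Differentiating one equation then compares the rates at which $s$ and $t$ vary (Lemma \ref{l:order}). This gives the exact value of the excess in the inequality, and it needs hypotheses only at the point considered.

The plan of cutting the critical curve once by a level of $t$ and once by a level of $s$ is that of \cite{ST1}, where the total space of a Yomdin deformation is also written as a graph \cite[Example 3.5]{ST1}. In two variables, Durfee \cite[\S 2]{Du} computes $\lambda$ by counting the critical points which split off from a local equation of the compactified fiber; for the general form of this count see \cite[\S 4]{Ma}. Differentiation along the branches of a polar curve is a classical device of Teissier \cite{Te}. Maxim and Tib\u ar \cite{MT} use orders along polar branches to count the escaping Morse points of generic linear deformations. Our contribution is to apply these devices to the family $h_t$, where they yield the whole theorem.

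\section{Deformations and their invariants}\label{s:inv}

Let $P(x,s)=f_s(x)$ be a family of polynomials on $\bC^n$ of constant degree $d$, holomorphic in $s\in(\bC,0)$. Let $\tilde P$ be its homogenisation by a variable $x_0$, and let $H^\infty=\{x_0=0\}\subset\bP^n$. As in \cite{ST1}, the {\em total space} of $P$ is
\[
\bY=\{([x:x_0],s,t)\in\bP^n\times(\bC,0)\times\bC \mid \tilde P(x,x_0,s)-tx_0^d=0\}.
\]
For fixed $s$ and $t$, the same equation defines the compactified fiber $\bY_{s,t}\subset\bP^n$. The set $\Sigma_0$ of singular points of $\bY_{0,t}$ on $H^\infty$ does not depend on $t$. One calls $P$ a \fisi\ {\em deformation} if all the $\bY_{s,t}$ and $\bY_{s,t}\cap H^\infty$ have at most isolated singularities.

\begin{definition}
The {\em affine critical locus} $\Gamma_P$ is the closure of the set of triples $(a,s,f_s(a))$, where $a\in\bC^n$ is a critical point of $f_s$. If $p\in H^\infty$ is an isolated singular point of $\bY_{0,t_0}$, we set
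\begin{align*}
\lambda_{p,t_0}&=\mu(\bY_{0,t_0},p)-\mu(\bY_{0,t},p) &&\text{for generic } t,\\
\nu_{p,t_0}&=\sum_{(a,s,t)\in\Gamma_P}\mu(\bY_{s,t},a) &&\text{for fixed small } s\neq 0,
\end{align*}
where the sum runs over those points which tend to $(p,0,t_0)$ as $s\to0$. The first number is the {\em Milnor-L\^e number} of $f_0$ at $(p,t_0)$.
\end{definition}

As usual, the Milnor number of a hypersurface germ may be computed from any local equation, and it is finite exactly when the singularity is isolated. We shall use two textbook facts.

\smallskip
\noindent{\bf Conservation of $\mu$} \cite[Ch.~I, Theorem 2.6]{GLS}. Let $h_t$ be a holomorphic family of functions, and let $b$ be an isolated critical point of $h_c$. If $B$ is a small enough ball centered at $b$, then for $t$ close enough to $c$ the Milnor numbers of the critical points of $h_t$ in $B$ add up to $\mu(h_c,b)$.

\smallskip
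\noindent{\bf Parametrization of curves.} A germ of analytic curve has finitely many branches, and each has a one-to-one holomorphic parametrization by a disc. A function which vanishes to finite order $k\geq1$ in the parameter takes every small non-zero value at exactly $k$ points of the branch.

\section{The critical locus near a point at infinity}\label{s:crit}

In this section $p\in H^\infty$ is an isolated singular point of $\bY_{0,t_0}$, and $\bY$ is non-singular at $(p,0,t_0)$. Subtracting a constant from $P$, we assume $t_0=0$.

Choose a chart $\{x_j\neq0\}$ of $\bP^n$ containing $p$, with affine coordinates $y=(y_1,\dots,y_n)$ centered at $p$, one of which is $z=x_0/x_j$. The equation of $\bY$ becomes
\[
G(y,s,t):=g(y,s)-tz^d=0 .
\]
Here $d\geq2$, since a hyperplane has no singular point. The singular points of the fibers $\bY_{s,t}$ form the set
\[
C=\Big\{G=\frac{\partial G}{\partial y_1}=\dots=\frac{\partial G}{\partial y_n}=0\Big\},
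\]
which we consider in a small neighbourhood of the origin. There $\Gamma_P$ is, by definition, the closure of $C\setminus\{z=0\}$.

The derivatives $\partial G/\partial y$ and $\partial G/\partial t=-z^d$ vanish at the origin. The non-singularity of $\bY$ therefore means that
\begin{equation}\label{eq:unit}
\frac{\partial G}{\partial s}(0)\neq0 .
\end{equation}
By the implicit function theorem, $G$ is a unit times $s-h_t(y)$, where $h_t(y)$ is holomorphic in $(y,t)$. Hence the points of $C$ are the triples $(y,h_t(y),t)$ with $y$ a critical point of $h_t$, and at each of them
\begin{equation}\label{eq:mu}
\mu(\bY_{s,t},y)=\mu(h_t,y).
\end{equation}

\begin{lemma}\label{l:curve}
The germ $C$ is a curve. It consists of the $t$-axis and the branches $\Gamma_1,\dots,\Gamma_r$ of $\Gamma_P$ at the origin, where $r\geq0$. Neither $t$ nor $z$ vanishes identically on $\Gamma_i$, and the Milnor number \eqref{eq:mu} has a constant value $m_i\geq1$ on $\Gamma_i\setminus\{0\}$.
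\end{lemma}

\begin{proof}
By \eqref{eq:mu} the origin is an isolated critical point of $h_0$. Thus $C\cap\{t=0\}=\{0\}$, and so $\dim C\leq1$. Since $d\geq 2$, the equations of $C$ do not involve $t$ when $z=0$. Consequently $C\cap\{z=0\}$ is exactly the $t$-axis, and the other branches of $C$ are those of $\Gamma_P$.

Near a point of $\Gamma_i\setminus\{0\}$ the curve $C$ is smooth, with $t$ as a local coordinate. The corresponding critical point of $h_t$ therefore moves with $t$ without splitting. By conservation of $\mu$, its Milnor number is locally constant on the connected set $\Gamma_i\setminus\{0\}$.
\end{proof}

Let $\ord_i$ denote the order of vanishing at the origin along a one-to-one parametrization of $\Gamma_i$. By Lemma \ref{l:curve}, $\ord_i t$ and $\ord_i z$ are positive integers.

\begin{lemma}\label{l:order}
$\ord_i s=\ord_i t+d\cdot\ord_i z$.
\end{lemma}

\begin{proof}
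Differentiate $G=0$ with respect to the parameter of $\Gamma_i$. As $\partial G/\partial y$ vanishes on $\Gamma_i$, we get
\[
\frac{\partial G}{\partial s}\cdot s'=z^d\cdot t'.
\]
The first factor is a unit by \eqref{eq:unit}, so $\ord_i s-1=d\cdot\ord_i z+\ord_i t-1$.
\end{proof}

\section{The $\mu\rightleftarrows\lambda$ exchange}

The hypotheses below hold for every $p\in\Sigma_0$ and every $t_0\in\bC$ when $P$ is a \fisi\ deformation with non-singular total space. The statement therefore contains all of \cite[Theorem 5.4]{ST1}.

\begin{theorem}\label{t:main}
Let $p\in H^\infty$ be an isolated singular point of $\bY_{0,t_0}$, and let $\bY$ be non-singular at $(p,0,t_0)$. Then $(p,0,t_0)\in\Gamma_P$ if and only if $\lambda_{p,t_0}\neq0$. When this holds,
\[
\lambda_{p,t_0}<\nu_{p,t_0},
\]
and the difference is a multiple of $d$.
\end{theorem}

\begin{proof}
We keep the notation of \S\ref{s:crit}. For small generic $t$, the function $h_t$ has one critical point at $y=0$, of Milnor number $\mu(\bY_{0,t},p)$. Its other critical points come from the branches $\Gamma_i$, each of which gives $\ord_i t$ points of Milnor number $m_i$. By conservation of $\mu$, the total is $\mu(h_0,0)=\mu(\bY_{0,t_0},p)$. Hence
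\[
\lambda_{p,t_0}=\sum_{i=1}^r m_i\ord_i t .
\]
This is non-zero exactly when $r>0$, that is, when $(p,0,t_0)\in\Gamma_P$.

For small $s\neq0$, the branch $\Gamma_i$ gives $\ord_i s$ critical points of $f_s$, again of Milnor number $m_i$. By Lemma \ref{l:order},
\begin{equation}\label{eq:exact}
\nu_{p,t_0}=\sum_{i=1}^r m_i\ord_i s=\lambda_{p,t_0}+d\sum_{i=1}^r m_i\ord_i z ,
\end{equation}
and the last sum is a positive integer when $r>0$.
\end{proof}

\begin{remark}
Formula \eqref{eq:exact} says that the excess is $d$ times the local intersection number of the cycle $\sum m_i\Gamma_i$ with the hyperplane at infinity. In \cite[(7.2)]{ST1} the total excess is expressed instead through Betti numbers of Milnor fibers of non-isolated singularities. The tangency of the discriminant to the $t$-axis \cite[Proposition 4.4]{ST1} is the inequality $\ord_i s>\ord_i t$, so it also follows from Lemma \ref{l:order}.
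\end{remark}

\section{Examples}

Here $n=2$, $t_0=0$, and $p$ is the point $[x_1:x_2]=[1:0]$ of $H^\infty$. The local coordinates are $z=1/x_1$ and $w=x_2/x_1$.

\begin{example}\label{e:sharp}
The smallest excess allowed by Theorem \ref{t:main} occurs in every degree $d\geq3$. For $f_s=x_1^{d-2}x_2^2+2x_2+sx_1^d$ we have
\[
G=(w+z^{d-1})^2-z^{2d-2}-tz^d+s .
\]
The singularity of $\bY_{0,t}$ at $p$ jumps from $A_{d-1}$ to $A_{2d-3}$ at $t=0$, so $\lambda_{p,0}=d-2$. The curve $\Gamma_P$ has the single branch
\[
w=-z^{d-1},\qquad t=-\frac{2d-2}{d}\,z^{d-2},\qquad s=-\frac{d-2}{d}\,z^{2d-2}.
\]
Thus $m_1=1$ and $\nu_{p,0}=2d-2=\lambda_{p,0}+d$. For $d=3$, $f_0$ is Broughton's polynomial up to a linear change of coordinates, and we recover the numbers $1$ and $4$ of \cite[Example 8.1]{ST1}.
\end{example}

\begin{example}
The non-singularity of $\bY$ cannot be omitted. Let $f_0=x_1x_2^2+2x_2$, so that $\lambda_{p,0}=1$ by Example \ref{e:sharp}. For the constant deformation $\Gamma_P$ is empty, and both the equivalence and the inequality fail. For $f_s=f_0+sx_1$ we have $\partial G/\partial s=z^2$. There are two Morse points, given by $x_2^2=-s$ and $x_1x_2=-1$, and both tend to $(p,0,0)$. The excess is now $1$, which is not a multiple of $d=3$.
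\end{example}

\end{document}
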